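\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\avg}{avg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The flatness threshold]{The flatness threshold for Lipschitz retractions and the bounded approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Banach space has the bounded approximation property if it admits a Lipschitz retraction onto a generating convex set whose Kolmogorov widths are $O(n^{-\alpha})$ for some $\alpha>0$. This is optimal: every rate slower than all powers of $n$ is attained by a generating compact convex Lipschitz retract of a space without that property. H\'ajek and Medina required the rate $(3+\ep)^{-n}$ along a subsequence. In that form we allow any base $q>1$, and we show that no rate $\exp(-n^\theta)$ with $\theta<1$ suffices.
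\end{abstract}

\maketitle

\section{Introduction}

A subset of a Banach space is \emph{generating} if its linear span is dense. This paper determines how close to finite dimensional a generating Lipschitz retract has to be in order to force the bounded approximation property (BAP).

The subject comes from a question of Godefroy and Ozawa \cite{GO14}: does every separable Banach space admit a generating convex compact Lipschitz retract (GCCR)? H\'ajek and Medina constructed one in every space with a finite dimensional decomposition \cite{HM21}. Medina obtained H\"older retractions in all separable spaces \cite{Med22}, and showed that the Lipschitz constant cannot always be close to $1$ \cite{Med23}. See \cite{God20} for the related notion of Lipschitz approximability.

The closest result to ours is the main theorem of \cite{HM22}. It states that $X$ has the BAP if it has a generating Lipschitz retract with nonempty local interior whose heights satisfy $\liminf_n(3+\ep)^nh_n=0$ for some $\ep>0$. (The terms are recalled below.) We know of no earlier improvement of this rate.

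Our main result, Theorem \ref{main}, gives the same conclusion under either of the conditions
$$h_n=O(n^{-\alpha})\ \text{ for some }\alpha>0,\qquad\quad \liminf_n q^nh_n=0\ \text{ for some }q>1.$$
The map need not be a retraction. For $\alpha>1$ the BAP constant is at most the Lipschitz constant of the map, with no loss.

Theorem \ref{sharp} shows that these are the right scales, even for retractions onto symmetric convex sets. If $n^\alpha\rho_n\to\infty$ for every $\alpha>0$, then some space without the BAP has a GCCR with $h_n\le\rho_n$ for all $n$. Thus polynomial decay is the exact threshold (Corollary \ref{threshold}). Another space without the BAP has a GCCR with $h_n\le\exp(-n^{1-o(1)})$ for infinitely many $n$.

As in \cite{HM22}, the positive result uses trace duality and averaged derivatives; for the latter see also \cite{GK03}. The exponential rate in \cite{HM22} comes from Milman's lemma, which confines the problem to a subspace of exponential dimension. We avoid this step by splitting the map into pieces of dyadic dimension and smoothing each piece in its own directions. For small $\alpha$ we also compose boundedly many averaged derivatives, which lowers the effective rank of every piece by Pisier's $K$-convexity estimate.

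The examples use the telescoping traces of Enflo \cite{Enf73}, a random splitting in the spirit of Davie \cite{Dav73}, and a shift along a chain of norms as in Willis \cite{Wil92}. The shape of the retract comes from \cite{HM21}. The additional ingredient is a nonlinear thresholding, which plays the part of the missing projections.

We now fix the terminology. All spaces are real and separable, and $X$ is infinite dimensional.

\begin{definition}
The space $X$ has the \emph{$\lambda$-BAP} if its identity is a pointwise limit of finite rank operators of norm at most $\lambda$. It has the BAP if this holds for some $\lambda$.
\end{definition}

\begin{definition}
Let $K\subset X$ be bounded and let $\beta=(e_i)$ be a generating sequence in $X$. The \emph{heights} and the \emph{Kolmogorov widths} of $K$ are
$$h_n^\beta(K)=\sup_{x\in K}d(x,[e_i]_{i=1}^n),\qquad d_n(K)=\inf_{\dim F\le n}\ \sup_{x\in K}d(x,F).$$
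Thus $d_n(K)\le h_n^\beta(K)$. The set $K$ has \emph{nonempty local $\beta$-interior} if, for every $n$, the set $K\cap[e_i]_{i=1}^n$ has nonempty interior in $[e_i]_{i=1}^n$.
\end{definition}

\begin{definition}
A map $R:X\to X$ is \emph{rich} if there are finite dimensional subspaces $E_1\subset E_2\subset\cdots$ with dense union such that, for every $i$, $R$ is the identity on a translate of a ball of $E_i$ of positive radius.
\end{definition}

In particular, a retraction onto a set with nonempty local $\beta$-interior is rich.

\section{Main result}

We begin with the duality used in \cite{HM22}. The second part of the lemma is a variant of Milman's lemma, in which nets are replaced by the polynomial method of Barvinok \cite{Bar14}.

\begin{lemma}\label{dual}
Let $\{0\}\ne E\subset F\subset X$ be finite dimensional. Suppose that no operator $T:X\to F$ with $T|_E=\Id$ has norm at most $\Lambda$. Then there is an operator $u=\sum_{i=1}^Nf_i\otimes x_i$ on $X$ with
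\begin{equation}\label{tensor}
\|x_i\|=1,\qquad u(F)\subset E,\qquad \tr(u|_E)=1,
\end{equation}
and with $\nu:=\sum_i\|f_i\|<1/\Lambda$. For each $\ep>0$ there is $C_\ep$, depending only on $\ep$, such that we may instead require $\nu<C_\ep/\Lambda$ and $N\le C_\ep e^{\ep\dim F}$.
\end{lemma}

\begin{proof}
The dual of $F^*\otimes_\pi X$ is $\mathcal L(X,F)$. The extensions of the functional $v\mapsto\tr(v|_E)$ from the subspace $F^*\otimes E$ are exactly the operators $T$ with $T|_E=\Id$. By the Hahn--Banach theorem there is $v\in F^*\otimes E$ with $\tr(v|_E)=1$ and projective norm less than $1/\Lambda$ in $F^*\otimes_\pi X$. Extending the functionals in a representation of $v$ gives $u$.

Let $m=\dim F$, $\delta>0$, $p=\lceil\delta m\rceil$ and $C=e(1+1/\delta)$. The $p$-homogeneous polynomials on $F^*$ form a space of dimension $N\le\binom{m+p}{p}\le C^p$. Choose $g_1,\dots,g_N\in B_{F^*}$ maximizing the modulus of the determinant of the values of a basis of this space. Cramer's rule gives $\sup_{B_{F^*}}|P|\le\sum_i|P(g_i)|$ for every such polynomial $P$. Taking $P(f)=f(y)^p$, we get $\|y\|\le C\max_i|g_i(y)|$ for $y\in F$.

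Hence each $f\in F^*$ equals $\sum c_ig_i$ with $\sum|c_i|\le C\|f\|$. So $v=\sum_{i\le N}g_i\otimes y_i$ with $\sum\|y_i\|<C/\Lambda$. Finally, choose $\delta$ with $\delta\log C\le\ep$.
\end{proof}

For an operator $\sigma:\ell_2^m\to X$ put $\ell(\sigma)=(\E\|\sigma g\|^2)^{1/2}$, where $g$ is a standard Gaussian vector. Then
$$\max_i\|\sigma e_i\|\le\ell(\sigma)\le\sum_i\|\sigma e_i\|.$$
We regard a vector of $X$ as an operator on $\ell_2^1$. We shall use Pisier's theorem \cite[Theorem 2.5]{Pis89} in the following form. If $W$ is a finite dimensional normed space and $\Phi$ is a $W$-valued random vector on the same probability space as $g$, then
\begin{equation}\label{pisier}
\Big\|\sum_ig_i\,\E[g_i\Phi]\Big\|_{L_2(W)}\le C\log(1+\dim W)\,\|\Phi\|_{L_2(W)},
\end{equation}
where $C$ is absolute.

In the next two statements, $R:X\to X$ is a bounded $L$-Lipschitz map that is the identity on $rB_E$, where $r>0$ and $E\neq\{0\}$ is finite dimensional. In particular $L\ge1$.

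\begin{lemma}\label{gauss}
For every $\eta>0$ there is $s>0$ with the following property. Let $Y\supset E$ be a finite dimensional subspace of $X$, and consider a finite family of operators $\sigma:\ell_2^{m_\sigma}\to Y$ with $\sum\ell(\sigma)\le s$. Then there is a linear assignment $\varphi\mapsto D_\varphi\in\mathcal L(Y,X)$, defined on bounded Borel maps $\varphi:X\to X$, such that:
\begin{enumerate}
\item $\|D_R\|\le L$ and $\|(D_R-\Id)|_E\|\le\eta$.
\item If $\varphi$ has values in a finite dimensional subspace $W$, then so has $D_\varphi$.
\item There are a random vector $z$ and standard Gaussian vectors $g^\sigma$ such that $D_\varphi\sigma e_i=\E[g_i^\sigma\varphi(z)]$ for every $\varphi$ and every $\sigma$ in the family.
\end{enumerate}
Consequently $\|D_\varphi\sigma e_i\|\le\|\varphi\|_\infty$, and in the situation of \textup{(2)},
$$\ell(D_\varphi\sigma)\le C\log(1+\dim W)\|\varphi\|_\infty.$$
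\end{lemma}

\begin{proof}
Fix an isomorphism $\sigma_0:\ell_2^{\dim E}\to E$ and a number $t>0$. Add to the family a surjection onto $Y$ with $\ell$-norm at most $s$, and put
$$z=t\sigma_0g+\sum_\sigma\sigma g^\sigma$$
with independent Gaussian vectors. Then $z$ is a nondegenerate Gaussian vector in $Y$, so $y\mapsto\E\varphi(y+z)$ is smooth on $Y$. Let $D_\varphi$ be its derivative at $0$. Both $\|D_R\|\le L$ and (2) are clear. Shifting the variable $g_i^\sigma$ and differentiating its density gives (3). The last assertions follow from (3) and \eqref{pisier}.

The same formula for the summand $t\sigma_0g$ gives
$$(D_R-\Id)\sigma_0e_i=\frac1t\E\big[g_i(R(z)-R(t\sigma_0g))\big]+\frac1t\E\big[g_i(R(t\sigma_0g)-t\sigma_0g)\big].$$
The second term tends to $0$ as $t\to0$, by dominated convergence. The first has norm at most $2Ls/t$. Choosing $t$ and then $s$ small enough completes (1).
\end{proof}

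Suppose that $d_n(R(X))=O(n^{-\alpha})$. We then fix subspaces $F_n$ with $\dim F_n\le n$ and Borel maps $\pi_n:X\to F_n$ with
\begin{equation}\label{pin}
\|R-\pi_n\|_\infty\le Cn^{-\alpha}.
\end{equation}
For example, let $\pi_n(x)$ be the first term of a dense sequence in $F_n$ that is close enough to $R(x)$. The next proposition is what allows $\alpha$ to be arbitrarily small.

\begin{prop}\label{rank}
Assume \eqref{pin} with $0<\alpha\le1$, and let $k=\lceil24/\alpha^2\rceil$. For every $\eta>0$ there is $l_*$ with the following property. Let $Y\supset E$ be finite dimensional. Let $\sigma_l:\ell_2^{m_l}\to Y$, with $m_l\le3\cdot2^l$, be given for finitely many integers $l\ge l_*$. Then there is an operator $S:Y\to X$ with
$$\|S\|\le L^k,\qquad\|(S-\Id)|_E\|\le kL^k\eta,$$
such that $S\sigma_l=A_l+U_l$, where
$$\rank A_l\le2k\,2^{\alpha l/4},\qquad\ell(U_l)\le2^{-3l}\ell(\sigma_l).$$
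\end{prop}

\begin{proof}
Take $s$ from Lemma \ref{gauss}, and let $l_*$ be so large that $\sum_{l\ge l_*}l^{-2}\le s$. Apply the lemma to the family $\sigma_l/(l^2\ell(\sigma_l))$, omitting zero operators, and put $S_1=D_R$. For a given $l$ let $p=\lceil2^{\alpha l/4}\rceil$ and $M=\lceil2^{2l/\alpha}\rceil$. Then
$$S_1\sigma_l=D_{\pi_p}\sigma_l+\big(D_{\pi_M-\pi_p}\sigma_l+D_{R-\pi_M}\sigma_l\big).$$
The first term has rank at most $p$. The map $\pi_M-\pi_p$ has values in a space of dimension at most $2M$. By the two estimates at the end of Lemma \ref{gauss}, the bracket has $\ell$-norm at most
$$Cl^2\big(l\,2^{-\alpha^2l/4}+m_l2^{-2l}\big)\ell(\sigma_l)\le2^{-\alpha^2l/8}\ell(\sigma_l),$$
provided $l_*$ is large. Here $C$ depends only on $\alpha$ and the constant in \eqref{pin}.

Now enlarge $Y$ to contain $S_1(Y)$ and the ranges of all these terms, and repeat the construction with the brackets in place of the $\sigma_l$. After $k$ steps, let $S=S_k\cdots S_1$. Each step adds at most $p$ to the rank of the first part and multiplies the $\ell$-norm of the second part by at most $2^{-\alpha^2l/8}$. Finally, on $E$ we have $S-\Id=\sum_iS_k\cdots S_{i+1}(S_i-\Id)$.
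\end{proof}

\begin{theorem}\label{main}
Let $R:X\to X$ be a bounded rich $L$-Lipschitz map, and let $d_n=d_n(R(X))$.
\begin{enumerate}
\item[(a)] If $d_n=O(n^{-\alpha})$ for some $\alpha>0$, then $X$ has the $\lambda$-BAP, where $\lambda=L$ if $\alpha>1$ and $\lambda=L^{1+\lceil24/\alpha^2\rceil}$ if $\alpha\le1$.
\item[(b)] If $\liminf_nq^nd_n=0$ for some $q>1$, then $X$ has the $C(q)L$-BAP, where $C(q)$ depends only on $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E\ne\{0\}$ be one of the subspaces in the definition of richness, and suppose that $R$ fixes $x_0+rB_E$. Replacing $R$ by $R(x_0+\cdot)-x_0$ at most doubles the widths, so we assume $x_0=0$. Put $k=\lceil24/\alpha^2\rceil$ in case (a) with $\alpha\le1$, and $k=0$ in the other cases. Fix $0<\delta<1$. Choose $\eta$ with $(k+1)L^{k+1}\eta\dim E\le\delta/3$, and take $s$ from Lemma \ref{gauss}.

Let $n$ be large and $F=E+F_n$. In case (a) we take $n=2^{l_0}$ and use \eqref{pin}. In case (b) we take $n$ for which there are $F_n$ of dimension at most $n$ and a Borel map $\pi_n:X\to F_n$ with $\|R-\pi_n\|_\infty\le q^{-n}$.

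Let $u$ satisfy \eqref{tensor} with $\nu\le1$. In case (b) assume also that $N\le C_\ep e^{\ep\dim F}$, where $\ep=\frac12\log q$. We claim that, for $n$ large enough independently of $u$,
\begin{equation}\label{claim}
1-\delta\le L^{k+1}\nu.
\end{equation}
Granting this, Lemma \ref{dual} gives $T:X\to F$ with $T|_E=\Id$ and norm at most $L^{k+1}/(1-\delta)$ in case (a), or $C_\ep L/(1-\delta)$ in case (b). Since $E$ and $\delta$ are arbitrary, the theorem follows.

Throughout the proof of \eqref{claim}, constants $C$ are independent of $n$ and $u$. Let $Y=E+[x_i]_{i=1}^N$. For $T:Y\to X$ write $\langle u,T\rangle=\sum_if_i(Tx_i)$. If $T$ has values in a finite dimensional space $W$, then $\langle u,T\rangle=\tr(Tu|_W)$.

We shall use an operator $S:Y\to X$ with $\|S\|\le L^k$ and $\|(S-\Id)|_E\|\le kL^k\eta$. For $k=0$ it is the inclusion. We apply Lemma \ref{gauss}, on a sufficiently large finite dimensional space, to a family consisting of:
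\begin{itemize}
\item the vectors $sSy/(3L^k\dim E)$, where $y$ runs through an Auerbach basis of $E$;
\item the vectors $sSx_i/(3L^kN)$, $i\le N$;
\item further operators, specified below, whose $\ell$-norms have sum at most $s/3$.
\end{itemize}
Whatever these last operators are, we have
\begin{equation}\label{two}
\|D_\varphi S|_E\|\le C\|\varphi\|_\infty,\qquad|\langle u,D_\varphi S\rangle|\le CN\|\varphi\|_\infty.
\end{equation}

The operator $T=D_{\pi_n}S$ has values in $F$, and $u(F)\subset E$. Hence $\langle u,T\rangle=\tr(uT|_E)$. Since $\|u\|\le1$ and $T=D_RS-D_{R-\pi_n}S$,
$$|\langle u,T\rangle-1|\le\dim E\,\|(T-\Id)|_E\|\le\delta/3+C\|R-\pi_n\|_\infty\le2\delta/3$$
for large $n$. Also $|\langle u,D_RS\rangle|\le L^{k+1}\nu$. So it remains to arrange that
\begin{equation}\label{goal}
|\langle u,D_{R-\pi_n}S\rangle|\le\delta/3.
\end{equation}

In case (b) no further operators are needed. By \eqref{two}, the left side of \eqref{goal} is at most $CNq^{-n}\le Cq^{-n/2}$.

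In case (a), choose $l_1>l_0$, depending on $u$, such that $\psi=R-\pi_{2^{l_1}}$ satisfies $CN\|\psi\|_\infty\le\delta/6$, with $C$ as in \eqref{two}. Write
$$R-\pi_n=\psi+\sum_{l_0\le l<l_1}\varphi_l,\qquad\varphi_l=\pi_{2^{l+1}}-\pi_{2^l}.$$
The map $\varphi_l$ has values in $W_l=F_{2^l}+F_{2^{l+1}}$. We have $m_l:=\dim W_l\le3\cdot2^l$ and $\|\varphi_l\|_\infty\le C2^{-\alpha l}$. For each $l$ we shall add operators whose $\ell$-norms have sum at most $2l^{-2}$, which is admissible for large $l_0$. We shall show that then
\begin{equation}\label{level}
|\tr(D_{\varphi_l}Su|_{W_l})|\le Cl^22^{-cl}
\end{equation}
for some $c=c(\alpha)>0$. Summing over $l\ge l_0$ gives \eqref{goal} for large $l_0$.

Suppose first that $\alpha>1$. John's theorem gives an isomorphism $j_l:\ell_2^{m_l}\to W_l$ with $\|j_l\|\le1$ and $\|j_l^{-1}\|\le\sqrt{m_l}$. Then $\ell(uj_l)\le\sum_i\|f_i\circ j_l\|\le1$, and we add $\sigma=l^{-2}uj_l$ to the family. By Lemma \ref{gauss}(3),
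$$|\tr(D_{\varphi_l}u|_{W_l})|=l^2\big|\E\langle j_l^{-1}\varphi_l(z),g^\sigma\rangle\big|\le l^2m_l\|\varphi_l\|_\infty.$$
This is \eqref{level} with $c=\alpha-1$.

Suppose now that $\alpha\le1$. Let $(b_i,b_i^*)$ be an Auerbach basis of $W_l$, and define $\sigma_le_i=ub_i$, so that $\ell(\sigma_l)\le3\cdot2^l$. Take $l_0\ge\max(l_*,4)$ and let $S$ be given by Proposition \ref{rank}. Then
$$Su|_{W_l}=A_l'+\sum_ib_i^*\otimes U_le_i,\qquad\|U_le_i\|\le3\cdot2^{-2l},$$
where $A_l'$ has rank $\rho\le2k2^{\alpha l/4}$. The sum has norm at most $9\cdot2^{-l}\le1$, so $\|A_l'\|\le L^k+1$. Using an Auerbach basis of the range, write $A_l'=\sum_{i\le\rho}c_i^*\otimes c_i$ with $\|c_i\|=1$ and $\|c_i^*\|\le L^k+1$.

Add to the family the vectors $c_i/(\rho l^2)$ and $2^lU_le_i/(9l^2)$. Their norms have sum at most $2l^{-2}$, and
\begin{align*}
|\tr(D_{\varphi_l}Su|_{W_l})|&\le\sum_i|c_i^*(D_{\varphi_l}c_i)|+\sum_i|b_i^*(D_{\varphi_l}U_le_i)|\\
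&\le\big(\rho^2(L^k+1)+27\big)l^2\|\varphi_l\|_\infty.
\end{align*}
This is \eqref{level} with $c=\alpha/2$.
\end{proof}

\begin{remark}
Part (b) contains the main theorem of \cite{HM22}. For the sets called basically flat there, that is, when $(3+\ep)^nh_n^\beta\to0$, part (a) also removes the factor $(2+\ep)/\ep$ from the BAP constant indicated in \cite{HM22}.
\end{remark}

\begin{corollary}\label{convex}
Suppose that there is a Lipschitz retraction of $X$ onto a bounded generating convex set $K\ni0$. If $d_n(K)=O(n^{-\alpha})$ for some $\alpha>0$, or if $\liminf_nq^nd_n(K)=0$ for some $q>1$, then $X$ has the BAP.
\end{corollary}

\begin{proof}
Let $(x_i)$ be dense in $K$. The convex hull of $0,x_1,\dots,x_n$ lies in $K$ and has nonempty interior in $[x_i]_{i=1}^n$. So the retraction is rich.
\end{proof}

\section{Optimality of the rates}

The examples depend on three sequences of positive integers: a nondecreasing sequence $(k_j)$, a strictly increasing sequence $(n_j)$ with $n_1\ge2$, and a sequence $(B_j)$ with $B_1\ge4$. We assume that
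\begin{equation}\label{param}
B_{j+1}\ge B_j^{k_j+1},\qquad n_j\ge C_0\,\mu_j^{-2}\log n_{j+1},\qquad\text{where }\ \mu_j=\frac1{6k_jB_j^{k_j+1}}.
\end{equation}
Here $C_0$ is the absolute constant of the next lemma. Note that $(\mu_j)$ decreases, $B_{j+1}\ge4B_j$, $\sum B_j^{-1}\le1/3$ and $\sum B_j^{-1/2}\le1$. Let $H_j=\ell_2^{n_j}$, $G_j=\{1,\dots,n_j+n_{j+1}\}$ and $G_0=\emptyset$.

\begin{lemma}\label{frames}
If $C_0$ is large enough, there are vectors $v_g^j\in H_j$ $(g\in G_j)$ and $w_g^j\in H_j$ $(g\in G_{j-1})$ such that, for every $j$, averaging over $g\in G_j$ gives
\begin{equation}\label{tight}
\avg_g v_g^j\otimes v_g^j=\frac{\Id}{n_j},\quad\avg_g w_g^{j+1}\otimes w_g^{j+1}=\frac{\Id}{n_{j+1}},\quad\avg_g v_g^j\otimes w_g^{j+1}=0.
\end{equation}
Moreover, the Gram matrix of all the vectors $v_g^j,w_g^j$ in $H_j$ differs from the identity matrix by at most $\mu_j$ in each entry.
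\end{lemma}

\begin{proof}
Independently for each $j$, take a Haar distributed orthonormal basis $(o_g)_{g\in G_j}$ of $H_j\oplus H_{j+1}$. Let $v_g^j$ and $w_g^{j+1}$ be the two components of $o_g$, multiplied by $(|G_j|/n_j)^{1/2}$ and $(|G_j|/n_{j+1})^{1/2}$ respectively. Then \eqref{tight} holds.

We use two standard concentration estimates; see \cite{JL84,MS86}. If $o$ is uniform on the sphere of $\ell_2^N$, $P$ is an orthogonal projection of rank $n$, $e$ is a unit vector and $0<\mu<1$, then
$$\mathbb P\big(\big|\tfrac Nn\|Po\|^2-1\big|>\mu\big)\le Ce^{-c\mu^2n},\qquad\mathbb P(|\langle o,e\rangle|>\mu)\le Ce^{-c\mu^2N}.$$
The first estimate, applied to $o_g$ and $(o_g\pm o_{g'})/\sqrt2$, controls the inner products among the $v_g^j$, and those among the $w_g^j$. The second controls the mixed products, by independence and rotation invariance.

So each of the at most $16n_{j+1}^2$ Gram entries in $H_j$ fails the required bound with probability at most $C'e^{-c'\mu_j^2n_j}\le C'n_{j+1}^{-c'C_0}$. For large $C_0$ these probabilities, taken over all entries and all $j$, have sum less than $1$.
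\end{proof}

\begin{prop}\label{example}
Under \eqref{param} there are a Banach space $X$, subspaces $X_1\subset X_2\subset\cdots$ with dense union and $\dim X_m=N_m:=\sum_{j\le m}k_jn_j$, and a symmetric compact convex set $K\subset X$, such that:
\begin{enumerate}
\item $K\cap X_m$ is a neighbourhood of $0$ in $X_m$, and
$$\sup_{x\in K}d(x,X_m)\le(1+k_m)B_{m+1}^{-1/2}.$$
\item There is a $333$-Lipschitz retraction of $X$ onto $K$.
\item $X$ fails the $\lambda$-BAP whenever $2\lambda<\sup_jk_j$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the space and the set.}
Put $D_{j,t}=B_j^{k_j+1-t}$ for $1\le t\le k_j$. For a real array $a=(a(g,t))$, with $g$ in a finite set and $1\le t\le k_j$, define
$$|a|_j=\max_t\max_{|A|\le D_{j,t}}\sum_{g\in A}|a(g,t)|,\qquad\|a\|_*=\max_t\sum_g|a(g,t)|.$$
Thus $\max|a(g,t)|\le|a|_j\le\|a\|_*$ and $|a|_j\le B_j^{k_j}\max|a(g,t)|$.

Let $Z_j$ consist of the pairs $z_j=(a_j,b_j)$ of such arrays, with $g\in G_j$ for $a_j$ and $g\in G_{j-1}$ for $b_j$. Write $\|z_j\|_*=\|a_j\|_*+\|b_j\|_*$. Let $Z$ be the Banach space of sequences $z=(z_j)$ with $|b_j|_j\to0$ and
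$$\|z\|=\sum_j|a_j|_j+\sup_j|b_j|_j<\infty.$$
Let $P_m$ be the projection onto the first $m$ blocks, $P_0=0$, and $\tau_m(z)=\|z-P_mz\|$. Both $P_m$ and $\Id-P_m$ are contractions.

Consider finitely supported sequences $y=(y_j)$ of functions $y_j:\{1,\dots,k_j\}\to H_j$. Define $Jy\in Z$ by
\begin{equation}\label{J}
b_j(g,t)=\langle y_j(t),w_g^j\rangle,\qquad a_j(g,t)=\sum_{s\le t}\big(\langle y_j(s),v_g^j\rangle-b_{j+1}(g,s)\big).
\end{equation}
By \eqref{tight}, $J$ is injective, and for $j\ge2$ the function $y_j$ is determined linearly by $b_j$. Let $X_m$ be the image of the sequences supported on $j\le m$, and let $X$ be the closure of $\bigcup X_m$ in $Z$. Set
$$\omega_j=B_j^{1/2},\qquad p(z)=\sum_j\omega_j\|z_j\|\in[0,\infty],\qquad K=\{x\in X:p(x)\le1\}.$$
Then $\|z\|\le p(z)$ and $\sum_{j\le m}\omega_j\le2\omega_m$. The set $K$ is closed, convex and symmetric. Since $\tau_m\le1/\omega_{m+1}$ on $K$, it is compact. As $p$ is a norm on $X_m$, the set $K\cap X_m$ is a neighbourhood of $0$ there.

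Since $D_{m,t}\le B_{m+1}\le D_{m+1,t'}$ for all $t,t'$, the restriction of $b_{m+1}$ to $t\le k_m$ has $|\cdot|_m$-norm at most $|b_{m+1}|_{m+1}$. Deleting $y_j$ for $j>m$ has the following effect on $x=Jy$: it deletes the blocks after the $m$-th and adds $\sum_{s\le t}b_{m+1}(g,s)$ to $a_m(g,t)$. Hence $d(x,X_m)\le(1+k_m)\tau_m(x)$, first for $x=Jy$ and then for all $x\in X$. This proves (1).

\smallskip
\emph{Step 2: three operations.}
Let $U$ be the shift $t\mapsto t+1$, that is, $(Ua)(g,t)=a(g,t-1)$ and $(Ua)(g,1)=0$. It is a contraction for each $|\cdot|_j$, because $D_{j,t}$ decreases in $t$. We let it act blockwise on $Z$. Let $\iota_mz$ be the element of $Z$ whose only nonzero component is its $a_m$-component, equal to $b_{m+1}$ restricted to $t\le k_m$. For $m\ge1$ put
$$T_m=P_m+U(\Id-P_m)+\iota_m,\qquad\text{so that }\|T_m\|\le2.$$
By \eqref{J}, $T_mJy=Jy'$, where $y'$ is obtained by shifting $y_j$ for every $j>m$. Thus $T_m(X)\subset X$.

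Next, for $j\ge2$ and $c=(a,b)\in Z_j$, define $V_jc=Jy\in X$, where the only nonzero terms of $y$ are
\begin{align*}
y_j(t)&=\sum_gb(g,t)w_g^j+\sum_g\big(a(g,t)-a(g,t-1)\big)v_g^j&&(t\le k_j),\\
y_{j-1}(t)&=\sum_gb(g,t)v_g^{j-1}&&(t\le k_{j-1}).
\end{align*}
Here $a(g,0)=0$. If the Gram matrices in Lemma \ref{frames} were identities, \eqref{J} would give $V_jc=c$. In fact, each inner product in $H_i$ differs from that ideal value by at most $2\mu_i\|c\|_*$. So in the $i$-th block of $V_jc-c$, the entries of $a_i$ are at most $4k_i\mu_i\|c\|_*$ in modulus and those of $b_i$ are at most $2\mu_i\|c\|_*$. By the definition of $\mu_i$,
\begin{equation}\label{synth}
\|(V_jc-c)_i\|\le\|c\|_*/B_i\quad\text{for }j-2\le i\le j,
\end{equation}
and all other blocks of $V_jc-c$ vanish.

Finally, for an array $a$ in the $j$-th block define
$$(\Theta a)(g,t)=\operatorname{sign}(a(g,t))\,\big(|a(g,t)|-|a|_j/D_{j,t}\big)_+,$$
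and let $\Theta(a,b)=(\Theta a,\Theta b)$. For each $t$, fewer than $D_{j,t}$ entries of $\Theta a$ are nonzero. Also,
$$|(\Theta a-\Theta a')(g,t)|\le|(a-a')(g,t)|+|a-a'|_j/D_{j,t}.$$
Summing over the supports, we obtain
\begin{equation}\label{soft}
\|\Theta a\|_*\le|a|_j,\qquad\|\Theta a-\Theta a'\|_*\le4|a-a'|_j.
\end{equation}
The entries of $a-\Theta a$ at position $t$ are at most $|a|_j/D_{j,t}$ in modulus. Therefore
\begin{equation}\label{rest}
|U(a-\Theta a)|_j\le|a|_j/B_j,\qquad\max_{g,t}|(a-\Theta a)(g,t)|\le|a|_j/B_j.
\end{equation}

\smallskip
\emph{Step 3: nonlinear substitutes for $P_m$.}
Put $Q_0=0$. For $m\ge1$ and $x\in X$, with blocks $x_j=(a_j,b_j)$, put
$$Q_mx=T_m\Big(x-\sum_{j>m}V_j\Theta x_j\Big),\qquad e(x)=\sum_{j>m}(V_j\Theta x_j-\Theta x_j).$$
By \eqref{synth} and \eqref{soft}, the second series converges absolutely, and
$$\|e(x)_i\|\le3\tau_m(x)/B_i,\qquad\|e(x)_i-e(x')_i\|\le12\|x-x'\|/B_i.$$
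The series $\sum_{j>m}\Theta x_j$ converges in $Z$ and is a $4$-Lipschitz function of $x$. Hence $Q_m$ maps $X$ into $X$, and $\Lip Q_m\le2(1+4+4)=18$.

We have
$$Q_mx-P_mx=\iota_m(x_{m+1}-\Theta x_{m+1})+\sum_{j>m}U(x_j-\Theta x_j)-T_me(x).$$
By \eqref{rest}, the first term, which lies in the $m$-th block, has norm at most $B_m^{k_m}\tau_m(x)/B_{m+1}\le\tau_m(x)/B_m$. The $j$-th summand has norm at most $\tau_m(x)/B_j$. The $i$-th block of $T_me(x)$ has norm at most $6\tau_m(x)/B_i$. Since $\sum\omega_i/B_i\le1$, we conclude that
\begin{equation}\label{Q}
p(Q_mx-P_mx)\le7\tau_m(x)\qquad(x\in X,\ m\ge0).
\end{equation}

\smallskip
\emph{Step 4: the retraction.}
Write $\delta(x)=d(x,K)$ and $\xi_i(x)=\omega_i(\|x_i\|+\delta(x))$. The sets
$$\Omega_m=\Big\{x\in X\setminus K:\sum_{i<m}\xi_i(x)\le1\le\sum_{i\le m}\xi_i(x)\Big\}\qquad(m\ge1)$$
form a locally finite cover of $X\setminus K$ by relatively closed sets. For $x\in\Omega_m$ define $\theta=\theta(x)\in[0,1]$ and $R_0x$ by
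$$\sum_{i<m}\xi_i(x)+\theta\xi_m(x)=1,\qquad R_0x=(1-\theta)Q_{m-1}x+\theta Q_mx.$$
The definitions agree on overlaps. Put $R_0x=x$ for $x\in K$.

Let $x\in\Omega_m$, and let $\bar x\in K$ be a nearest point to $x$. Since $\omega_i\|\bar x_i\|\ge\xi_i(x)-2\omega_i\delta(x)$, we have
$$1\ge p(\bar x)\ge1+(1-\theta)\xi_m(x)-4\omega_m\delta(x)+\omega_m\tau_m(\bar x).$$
It follows that
\begin{equation}\label{tail}
(1-\theta)\|x_m\|+\tau_m(x)\le5\delta(x).
\end{equation}
So $r=(1-\theta)P_{m-1}x+\theta P_mx$ satisfies $p(r)\le1$ and $\|x-r\|\le5\delta(x)$. Using $\tau_{m-1}(x)\le\|x_m\|+\tau_m(x)$, we get from \eqref{Q} and \eqref{tail} that $p(R_0x-r)\le35\delta(x)$. Hence
\begin{equation}\label{R0}
p(R_0x)\le1+35\delta(x),\qquad\|R_0x-x\|\le40\delta(x).
\end{equation}
The same two inequalities give
$$\|Q_mx-Q_{m-1}x\|\le8\|x_m\|+70\delta(x)\le70\,\xi_m(x)/\omega_m.$$
If also $x'\in\Omega_m$, then
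$$|\theta(x)-\theta(x')|\,\xi_m(x)\le\sum_{i\le m}|\xi_i(x)-\xi_i(x')|\le4\omega_m\|x-x'\|.$$
Therefore $R_0$ is Lipschitz on $\Omega_m$ with constant $18+280=298$.

Every $x\in X$ now has a neighbourhood on which $\|R_0x'-R_0x\|\le298\|x'-x\|$. For $x\notin K$ this follows from the local finiteness of the closed cover, and for $x\in K$ from \eqref{R0}. Restricting to segments gives $\Lip R_0\le298$. By \eqref{R0}, the map
$$Rx=\frac{R_0x}{1+35\delta(x)}$$
is a retraction onto $K$. Since $\|R_0x\|\le1+35\delta(x)$, we have $\Lip R\le298+35$. This proves (2).

\smallskip
\emph{Step 5: the approximation constant.}
Fix $j_0\ge2$ and let $k=k_{j_0}$. For $j\ge j_0$ define $I_j:H_j\to X$ by $I_jh=Jy$, where $y_j(t)=h$ for $t\le k$ and all other values of $y$ are zero. Define $\Gamma_j:X\to H_j$ by $\Gamma_jJy=\sum_{t\le k}y_j(t)$; it is bounded because $b_j$ determines $y_j$. For $T\in\mathcal L(X)$ put
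$$\gamma_j(T)=\tr(\Gamma_jTI_j)/n_j,\qquad\text{so that }\gamma_j(\Id)=k.$$
For $g\in G_j$ consider the vector and the functional
$$x_g^j=I_jv_g^j+I_{j+1}w_g^{j+1},\qquad f_g^j(x)=a_j(g,k)=\langle\Gamma_jx,v_g^j\rangle-\langle\Gamma_{j+1}x,w_g^{j+1}\rangle.$$
By \eqref{tight},
$$\avg_gf_g^j(Tx_g^j)=\gamma_j(T)-\gamma_{j+1}(T).$$

Choose independent uniform signs $\ep_j$ and indices $g_j\in G_j$ for $j_0\le j<j_1$. The norm of $Z$ is an $\ell_1$-sum in the $a$-components, so $\|\sum_j\ep_jf_{g_j}^j\|\le1$. Moreover $x_g^j=V_{j+1}(0,b)$, where $b$ is the indicator of $\{g\}\times\{1,\dots,k\}$. The norm is a supremum in the $b$-components, so \eqref{synth} gives
$$\Big\|\sum_j\ep_jx_{g_j}^j\Big\|\le1+3\sum_iB_i^{-1}\le2.$$
Taking expectations, we find
\begin{equation}\label{tele}
|\gamma_{j_0}(T)-\gamma_{j_1}(T)|=\Big|\E\Big(\sum_j\ep_jf_{g_j}^j\Big)\Big(T\sum_j\ep_jx_{g_j}^j\Big)\Big|\le2\|T\|.
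\end{equation}

Suppose that $T$ has finite rank. We have $I_jv_g^j=V_j(a,0)$, where $a(g,t)=\min(t,k)$ and $a$ vanishes at the other indices. So $\|I_jv_g^j\|\le2k$ by \eqref{synth}. By \eqref{J},
$$|\langle\Gamma_jx,v_g^j\rangle|=\Big|a_j(g,k)+\sum_{t\le k}b_{j+1}(g,t)\Big|\le(k+1)\tau_{j-1}(x),$$
which tends to $0$ uniformly on compact sets as $j\to\infty$. Hence
$$\gamma_j(T)=\avg_g\langle\Gamma_jTI_jv_g^j,v_g^j\rangle\to0,$$
and \eqref{tele} gives $|\gamma_{j_0}(T)|\le2\|T\|$. The functional $\gamma_{j_0}$ is continuous for pointwise convergence. So the $\lambda$-BAP implies $k_{j_0}\le2\lambda$, which proves (3).
\end{proof}

\begin{theorem}\label{sharp}
In each of the following cases there are a separable Banach space $X$ without the BAP, a generating sequence $\beta$, and a symmetric GCCR $K$ of $X$ with nonempty local $\beta$-interior, such that the stated estimate holds.
\begin{enumerate}
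\item[(a)] $h_n^\beta(K)\le\rho_n$ for all $n$, where $(\rho_n)$ is any prescribed positive sequence with $n^\alpha\rho_n\to\infty$ for every $\alpha>0$.
\item[(b)] $\liminf_n\exp(n^\theta)\,h_n^\beta(K)=0$ for every $\theta<1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Proposition \ref{example} with $k_j\to\infty$, and choose $\beta$ so that its first $N_m$ terms form a basis of $X_m$. In both cases $k_j\le j$ and $B_j\ge B_1^{2^{j-1}}$. Taking $B_1$ large therefore makes any fixed polynomial in $j$ smaller than any fixed positive power of $B_j$, for all $j$.

(a) Choose $k_1=1$ and $k_j\le k_{j+1}\le k_j+1$, with $k_j\to\infty$ so slowly that, for all large $j$,
$$n^{-1/(12(k_j+1))}\le\rho_n\qquad\text{whenever }n\ge j-1.$$
Put $B_{j+1}=B_j^{k_j+1}$ and $n_j=B_{j+1}^3$. The second condition in \eqref{param} becomes
$$108\,C_0k_j^2(k_{j+1}+1)\log B_{j+1}\le B_{j+1},$$
which holds if $B_1$ is large. Let $N_{m-1}\le n<N_m$ with $m\ge2$. Then $m-1\le n\le B_{m+1}^4=B_m^{4(k_m+1)}$, and so
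\begin{equation}\label{rate}
h_n^\beta(K)\le(1+k_{m-1})B_m^{-1/2}\le B_m^{-1/3}\le n^{-1/(12(k_m+1))}.
\end{equation}
This is at most $\rho_n$ for large $n$. Replacing $K$ by a small multiple of itself takes care of the remaining $n$ and preserves the Lipschitz constant of the retraction.

(b) Put $k_j=j$, $M_j=B_j^{3(j+1)}$, $n_j=M_j^{j+1}$ and $B_{j+1}=2^{M_j^j}$. Then $\log n_{j+1}\le3(j+2)^2M_j^j$. So \eqref{param} holds as soon as $108\,C_0j^2(j+2)^2\le B_j^{j+1}$, which is true for large $B_1$. We have
$$N_j\le M_j^{j+2},\qquad h_{N_j}^\beta(K)\le(1+j)\,2^{-M_j^j/2}.$$
Hence $\exp(N_j^\theta)\,h_{N_j}^\beta(K)\to0$ for every $\theta<1$.
\end{proof}

Corollary \ref{convex} and Theorem \ref{sharp}(a) together give the threshold.

\begin{corollary}\label{threshold}
Let $(\rho_n)$ be a positive sequence for which the limit $\gamma=\lim_n\log(1/\rho_n)/\log n$ exists in $[0,\infty]$. The following are equivalent.
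\begin{enumerate}
\item Every Banach space that has a GCCR $K\ni0$ with $d_n(K)\le\rho_n$ for all $n$ has the BAP.
\item $\gamma>0$.
\end{enumerate}
The same is true with heights in place of widths.
\end{corollary}

\begin{remark}
The constant in Theorem \ref{main}(a) has to depend on $\alpha$. Indeed, take $k_j=k$ for all $j$ in the proof of Theorem \ref{sharp}(a), with $B_1$ large depending on $k$. By \eqref{rate}, we obtain a $333$-Lipschitz retract with heights $O(n^{-1/(12(k+1))})$ in a space that fails the $\lambda$-BAP for every $\lambda<k/2$.

We have not determined the best dependence on $\alpha$. For estimates assumed only along a subsequence, we also leave open the rates between $\exp(-n^{1-o(1)})$ and $\exp(-cn)$.
\end{remark}

\end{document}
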